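# Symmetric conformal boundary operators for all GJMS operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Case and Luo constructed conformally covariant boundary operators with a symmetric energy form for the sixth-order GJMS operator. They assume that the boundary is umbilic and that certain Weyl and Cotton components vanish on it. We construct such operators for the GJMS operators of every order, including the critical order, with no assumption on the boundary. One closed formula gives them all. We also obtain a Gauss–Bonnet formula for $Q$-curvature on even-dimensional locally conformally flat manifolds with arbitrary boundary, self-adjoint Dirichlet-to-Neumann operators, and a sharp trace inequality.

## 1. Introduction

Let $(X,g)$ be a compact Riemannian manifold of dimension $N=n+1\ge3$, smooth up to its boundary $M$. Write $h$ for the induced metric, $\eta$ for the outward unit normal, $A=\nabla\eta$ for the shape operator, and $y$ for the distance to $M$. The Laplacians of $g$ and $h$ are $\Delta=\operatorname{tr}\nabla^2$ and $\bar\Delta$.

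Call an integer $k\ge1$ *admissible* in any of the following cases:

- (a) $N$ is odd;
- (b) $N$ is even and $2k\le N$;
- (c) $N$ is even, $2k>N$, and $g$ is locally conformally flat.

For admissible $k$ the GJMS operator $L=(-\Delta)^k+\cdots$ is defined [GJMS, FG1]. On general manifolds of even dimension $N<2k$ no such operator exists [GH]. Put
$$a=\tfrac N2-k,\quad j'=2k-1-j,\quad \gamma_j=k-j-\tfrac12,\quad \varepsilon_j=(-1)^{\min(j,k)},\quad c_k=4^{k-1}((k-1)!)^2 .$$
Hats refer to $\hat g=e^{2\sigma}g$, so $\hat Lu=e^{-(a+2k)\sigma}L(e^{a\sigma}u)$.

The problem is to find conformally covariant operators $B_j:C^\infty(X)\to C^\infty(M)$ of normal order $j$, for $0\le j\le 2k-1$, that make the following form symmetric:
$$\mathcal Q(u,v)=\int_X u\,Lv+\sum_{j=0}^{k-1}\oint_M B_ju\;B_{j'}v. \tag{1}$$

### Previous results

- For $k=1$ the solution is the conformal Robin operator of Cherrier and Escobar. For $k=2$ it is due to Case [C1], following Chang and Qing [CQ]. Chang and Qing also found the boundary curvature $T$ and its Gauss–Bonnet formula in dimension four.
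- Branson and Gover [BG] obtained symmetric forms for higher-order conformal powers of the Laplacian by tractor calculus. Their construction fails in the critical dimension $N=2k$.
- Gover and Peterson [GP] constructed covariant boundary operators, formally self-adjoint boundary problems, and $T$-curvatures on arbitrary boundaries, including in the critical dimension. As noted in [CL], symmetry of (1) was not known for their operators.
- Case and Luo [CL, Theorem 1.1 and §3] solved the problem for $k=3$ and $N\ge6$ when $M$ is umbilic and the Weyl and Cotton tensors satisfy $W(\eta,\cdot,\eta,\cdot)=0$ and $C(\eta,\cdot,\cdot)=0$. This covers compactifications of Poincaré–Einstein manifolds.
- All orders were then treated on the flat half-space by Case [C2]. Flynn, Lu and Yang [FLY] treated Poincaré–Einstein manifolds, in a range that for GJMS operators is $2k<N$. These two papers also cover weighted operators, which we do not consider.

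### New results

**Theorem A.** *For every $(X,g)$ and every admissible $k$, formula (7) below defines natural differential operators $B_0,\dots,B_{2k-1}$ with the following properties.*

1. *$B_0u=u|_M$. The operator $B_j$ has order $j$ and equals $\varepsilon_j\partial_y^j$ plus terms with fewer normal derivatives.*
2. *$\hat B_ju=e^{-(a+j)\sigma}B_j(e^{a\sigma}u)$. Hence $\hat{\mathcal Q}(u,v)=\mathcal Q(e^{a\sigma}u,e^{a\sigma}v)$.*
3. *$\mathcal Q$ is symmetric.*
4. *$\mathcal Q$ extends continuously to $H^k(X)$, and $\mathcal Q(u,u)\ge c\|u\|_{H^k}^2-C\|u\|_{L^2}^2$ for some $c,C>0$ and all $u\in H^k(X)$.*

For $k=3$ our operators have the leading terms of Case and Luo's operators. They equal those operators on smooth Poincaré–Einstein compactifications (§6). Thus Theorem A removes both the restriction on the order and all boundary hypotheses from their theorem. To our knowledge, a symmetric system for arbitrary boundaries was not known in any critical dimension $N=2k\ge6$.

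When $N=2k$, let $Q$ be Branson's curvature, normalized by $e^{N\sigma}\hat Q=Q+L\sigma$. We write $[r^j]$ for the coefficient of $r^j$ in an expansion at $r=0$.

**Theorem B.** *Let $N=2k$. Then $B_j1=0$ for $j\ge1$, and there are natural scalar invariants $T_1,\dots,T_n$ on $M$ with the following properties.*

1. *$e^{j\sigma}\hat T_j=T_j+B_j\sigma$.*
2. *$\int_XQ+\oint_MT_n$ is conformally invariant. It equals $Nc_k\,[r^N]\operatorname{Vol}_{g_r}(X_r)$, with $g_r$ and $X_r$ defined in §§2–3.*
3. *If $g$ is locally conformally flat, then, with no condition on $M$,*
$$\int_XQ+\oint_MT_n=c_k\operatorname{Vol}(S^n)\,\chi(X).$$

For $0\le j<k$ put
$$\kappa_j=\frac{(2k-1-j)!}{j!\,(2k-2j-1)!!\,(2k-2j-3)!!},\qquad (-1)!!=1.$$
For $k=3$ these are the constants $\frac83,8,3$ of [CL].

**Theorem C.** *Let $k$ be admissible, and suppose that $L$ has trivial Dirichlet kernel. For $f=(f_j)_{j<k}\in C^\infty(M)^k$, let $u_f$ solve $Lu_f=0$ with $B_ju_f=f_j$ for $j<k$. Set $\Lambda f=(B_{i'}u_f)_{i<k}$.*

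1. *$\Lambda$ is formally self-adjoint, and $\hat\Lambda_{ij}=e^{-(n/2+\gamma_i)\sigma}\Lambda_{ij}\,e^{(n/2-\gamma_j)\sigma}$. The entry $\Lambda_{ij}$ is a pseudodifferential operator of order at most $\gamma_i+\gamma_j$. Its symbol of that order is $\delta_{ij}\kappa_j|\xi|^{2\gamma_j}$.*
2. *If the first Dirichlet eigenvalue of $L$ is positive, then every $u\in C^\infty(X)$ satisfies*
$$\mathcal Q(u,u)\ge\oint_M f\cdot\Lambda f,\qquad f=(B_ju)_{j<k},$$
*with equality exactly when $Lu=0$.*
3. *Suppose that $g$ is a smooth compactification of a Poincaré–Einstein metric $g_+$, that $2k\le N$, and that no $\frac{n^2}4-\gamma_j^2$ is an $L^2$ eigenvalue of $-\Delta_{g_+}$. Then $\Lambda=\operatorname{diag}(\kappa_jP_{2\gamma_j})$, where $P_{2\gamma}$ is the fractional GJMS operator of [GZ].*

Part 3 shows that our operators reproduce the extension theorems of [CL, FLY] for GJMS operators, and it includes the critical order.

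### Method

Graham and Zworski [GZ] and Fefferman and Graham [FG2] derive the self-adjointness of $L$ on closed manifolds from Green's identity in a Poincaré metric. We use the Lorentzian version of that metric, cut off along the null hypersurface issuing from $M$. Two classical ideas from general relativity then apply. First, the Klein–Gordon flux through a null hypersurface involves only derivatives along its generators. Second, the generators carry Bondi's area parameter [BBM]. The operators $B_j$ are Taylor coefficients in the reciprocal of this parameter.

## 2. The Fefferman–Graham results that we use

A smooth function or tensor is called *even* if its Taylor series at $r=0$ is even in $r$. A *filling* of $g$ is a Lorentzian metric
$$\mathbf g=r^{-2}(-dr^2+g_r)\quad\text{on }X\times(0,\epsilon),$$
with $g_r$ smooth and even and $g_0=g$, that satisfies the following condition.

- In case (a), $\operatorname{Ric}(\mathbf g)-N\mathbf g=O(r^\infty)$.
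- In case (b), $\operatorname{Ric}(\mathbf g)-N\mathbf g=O(r^{N-2})$, and the $TX$ part of the leading coefficient is trace-free.
- In case (c), $\mathbf g$ has constant curvature $1$ to infinite order.

Thus $-\mathbf g$ is an even Poincaré metric in normal form for $-g$. The Taylor series of $g_r$ is the usual Poincaré expansion of $g$ with $r^2$ replaced by $-r^2$. We use two results from [FG1, Chapters 4 and 7].

**(F1)** Fillings exist. For $m<k$, the coefficient $[r^{2m}]g_r$ is a natural tensor of $g$, determined recursively by the equations above.

**(F2)** Given a filling $\mathbf g$ and a function $\sigma$, there is a diffeomorphism $\psi(x,r)=(\hat x,\hat r)$ near $r=0$ that is an isometry from $\mathbf g$ to a filling $\hat{\mathbf g}$ of $\hat g$. The functions $\hat x$ and $\hat r/r$ are smooth and even, and at $r=0$ they equal $x$ and $e^\sigma$.

The conditions involved are local identities between Taylor coefficients in $r$, so they hold up to $M$. To apply $\psi$ near $M$, extend all data smoothly a little beyond $M$.

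With $\omega=dV_{g_r}/dV_g$, the wave operator of $\mathbf g$ is
$$\Box U=-r^{N+1}\omega^{-1}\partial_r(r^{1-N}\omega\,\partial_rU)+r^2\Delta_{g_r}U. \tag{2}$$
Put $\mu=a(N-a)$. For $f\in C^\infty(X)$,
$$(\Box-\mu)(r^{a+2m}f)=r^{a+2m}\big(4m(k-m)f+O(r^2)\big).$$
Hence each $u\in C^\infty(X)$ has a unique extension $u_r=\sum_{m<k}r^{2m}u_{(2m)}$, with $u_{(0)}=u$, such that $U=r^au_r$ satisfies $(\Box-\mu)U=O(r^{a+2k})$. Every smooth even extension with this property equals $u_r$ modulo $r^{2k}$. The recursion also gives
$$u_{(2m)}=\alpha_m(-\Delta)^mu+\text{lower order},\qquad \alpha_m=\frac{(k-m-1)!}{4^m\,m!\,(k-1)!}. \tag{3}$$

The substitution $r^2\mapsto-r^2$ turns $\Box$ into minus the Laplacian of the Poincaré metric. The characterizations of $L$ in [GZ, §4] and of $Q$ in [FG2, Theorem 3.1] therefore take the following form.

**(F3)** $(\Box-\mu)U=-c_k^{-1}r^{a+2k}\big(Lu+O(r^2)\big)$.

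**(F4)** If $N=2k$, there is a unique $Z=\log r+\sum_{m=1}^{k-1}r^{2m}z_{(2m)}$ with $\Box Z=N+O(r^N)$. It satisfies $\Box Z=N-c_k^{-1}r^N\big(Q+O(r^2)\big)$.

The constants are fixed by $\alpha_{k-1}=c_k^{-1}$ and by the transformation law of $Q$.

## 3. The construction

For $p\in M$, take the null geodesic of the smooth metric $-dr^2+g_r$ that starts at $(p,0)$ with velocity $\partial_r-\eta$. Parametrize it by $r$ and write it as
$$\iota(p,r)=(\Phi_r(p),r).$$
These curves are the characteristics through $M$ of the eikonal equation $\partial_r\phi+|d_X\phi|_{g_r}=0$ with $\phi|_{r=0}=y$. Thus $\Phi_r(p)$ is obtained from Hamilton's equations for $|\xi|_{g_r}$ with initial value $(p,dy)$, and $\phi\circ\iota=0$.

For small $r\ge0$, it follows that $\Phi_r$ embeds $M$ as the boundary of a compact domain $X_r\subset X$, and that
$$\partial_r\Phi_r=\nu_r,$$
where $\nu_r$ is the inward $g_r$-unit normal of $\partial X_r$. In particular
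$$\iota^*\mathbf g=r^{-2}\Phi_r^*g_r,\quad\text{with no terms involving }dr. \tag{4}$$

Define functions on $M\times[0,\epsilon)$ by
$$J=\frac{dV_{\Phi_r^*g_r}}{dV_h},\qquad s=rJ^{-1/n}. \tag{5}$$
The area element of (4) is $s^{-n}dV_h$. Since $s=r+O(r^2)$, the function $s$ is a coordinate on each geodesic. Define $\beta_j(u)\in C^\infty(M)$ by
$$U\circ\iota=s^a\Big(\sum_{j=0}^{2k-1}\beta_j(u)s^j+O(s^{2k})\Big), \tag{6}$$
and set
$$B_j=\frac{\varepsilon_j}{b_j}\beta_j,\qquad b_j=\prod_{i=1}^j\frac{2k+1-2i}{i(2k-i)}.$$
The numerators are odd, so $b_j\ne0$.

If $r^mF(r)$ is smooth for some integer $m$, put $\operatorname{Res}(F\,dr)=[r^{-1}]F$. For such $F$ we have $\operatorname{Res}(dF)=0$. Residues are unchanged by the coordinate change $r\mapsto s$. Since $\beta_j(u)=\operatorname{Res}\big(s^{-a-j-1}(U\circ\iota)\,ds\big)$, we obtain the closed formula
$$\boxed{\,B_ju=\frac{\varepsilon_j}{b_j}\,[r^j]\Big\{J^{(a+j)/n}\Big(1-\frac{r\,\partial_rJ}{nJ}\Big)\,u_r\circ\Phi_r\Big\}.} \tag{7}$$
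For example, on any smooth domain in $\mathbb R^N$ the ingredients are
$$J=\det(I-rA),\qquad u_r\circ\Phi_r(p)=\sum_{m<k}\alpha_mr^{2m}\big((-\Delta)^mu\big)(p-r\eta).$$

**Lemma 1.** *For $0\le j\le2k-1$,*
$$b_j=\sum_{2m\le j}\frac{(-1)^m\alpha_m}{(j-2m)!},\qquad c_k(j'-j)\,b_jb_{j'}=(-1)^{k+j+1}. \tag{8}$$

*Proof.* Let $q(t)=\sum_{m<k}(-1)^m\alpha_mt^{2m}$. Since $4m(k-m)\alpha_m=\alpha_{m-1}$, we have $-tq''+(2k-1)q'+tq=O(t^{2k-1})$. Therefore $b=e^tq$ satisfies
$$-tb''+2tb'+(2k-1)(b'-b)=O(t^{2k-1}).$$
For $1\le j\le2k-1$, the coefficient of $t^{j-1}$ gives $j(2k-j)[t^j]b=(2k+1-2j)[t^{j-1}]b$. Thus $[t^j]b=b_j$, which is the first identity.

The second identity holds for $j=0$ because
$$b_{2k-1}=(-1)^{k-1}\frac{(2k-1)!!\,(2k-3)!!}{((2k-1)!)^2}=\frac{(-1)^{k-1}}{(2k-1)c_k}.$$
For $j\ge1$,
$$\frac{b_j}{b_{j-1}}=\frac{j'-j+2}{j(2k-j)},\qquad \frac{b_{j'+1}}{b_{j'}}=-\frac{j'-j}{j(2k-j)}.$$
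So $(j'-j)b_jb_{j'}=-(j'-j+2)b_{j-1}b_{j'+1}$, and induction finishes the proof. ∎

**Proof of naturality and of Theorem A(1).** Changing $g_r$ by $O(r^{2k})$ leaves $u_r$ unchanged. By Hamilton's equations it changes $\Phi_r$ by $O(r^{2k+1})$, and so it changes $J$ by $O(r^{2k})$. By (F1) and (7), $B_j$ is therefore independent of the filling.

Use Fermi coordinates built from $h$-normal coordinates at $p$. Repeated differentiation of Hamilton's equations expresses the relevant Taylor coefficients of $\Phi_r$ and $J$ at $(p,0)$ as universal polynomials in derivatives of $g$. Hence $B_ju(p)$ is linear in the derivatives of $u$, with such polynomials as coefficients. The expression is $O(n)$-invariant because the construction uses no coordinates. So $B_j$ is natural.

By (3), $[r^i](u_r\circ\Phi_r)$ has order at most $i$ in $u$. Since $J=1$ and $\partial_r\Phi_r=\partial_y$ at $r=0$, the operator $\beta_j$ has principal part
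$$\sum_{2m\le j}\frac{\alpha_m}{(j-2m)!}\,\partial_y^{\,j-2m}(-\Delta)^m. \tag{9}$$
By (8), the coefficient of $\partial_y^j$ in (9) is $b_j$. ∎

**Example.** For $k=3$ we have $(\alpha_m)=(1,\frac18,\frac1{64})$ and $(b_j)=(1,1,\frac38,\frac1{24},-\frac1{192},\frac1{320})$. By (9), the principal parts of $B_1,\dots,B_5$ are
$$\eta,\qquad \Delta-\tfrac43\bar\Delta,\qquad \eta\Delta-4\bar\Delta\eta,\qquad -\Delta^2-4\bar\Delta\Delta+8\bar\Delta^2,\qquad \eta\Delta^2+\tfrac43\bar\Delta\eta\Delta+\tfrac83\bar\Delta^2\eta .$$
These are the leading terms in [CL, Propositions 3.1–3.3].

## 4. Covariance and symmetry

**Proof of Theorem A(2).** The map $\psi$ of (F2) is conformal from $-dr^2+g_r$ to $-d\hat r^2+\hat g_{\hat r}$, smoothly up to $r=0$. At $(p,0)$ it sends $\partial_r-\eta$ to $e^\sigma(\partial_{\hat r}-\hat\eta)$. Conformal maps preserve unparametrized null geodesics, so
$$\psi(\iota(p,r))=\hat\iota\big(p,\hat r(\iota(p,r))\big).$$
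By (4), $\hat\iota^*\hat{\mathbf g}$ has no $d\hat r$ terms, so the dependence of $\hat r$ on $p$ contributes nothing to its pullback. Since $\psi^*\hat{\mathbf g}=\mathbf g$, at corresponding points we get
$$r^{-2}\Phi_r^*g_r=\hat r^{-2}\hat\Phi_{\hat r}^*\hat g_{\hat r}\quad\text{on }T_pM.$$
Taking area elements gives $s^{-n}dV_h=\hat s^{-n}e^{n\sigma}dV_h$. That is,
$$\hat s=e^{\sigma(p)}s. \tag{10}$$

Let $\hat U$ be the extension of $u$ for $\hat{\mathbf g}$. Then $r^{-a}\hat U\circ\psi$ is smooth and even, with value $e^{a\sigma}u$ at $r=0$. Also $(\Box-\mu)(\hat U\circ\psi)=O(r^{a+2k})$. By uniqueness, $\hat U\circ\psi$ equals the extension of $e^{a\sigma}u$ for $\mathbf g$, modulo $r^{a+2k}$. Comparing the expansions (6) and using (10) gives $e^{(a+j)\sigma}\hat\beta_j(u)=\beta_j(e^{a\sigma}u)$.

Covariance of $\mathcal Q$ follows because $2a+2k=N$ and $2a+j+j'=n$. ∎

**Lemma 2.** *For smooth functions $U,V$ on $X\times(0,\epsilon)$, put $\tilde U=U\circ\iota$, $\tilde V=V\circ\iota$ and*
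$$F(r)=r^{-n}\int_{X_r}(U\partial_rV-V\partial_rU)\,dV_{g_r}.$$
*Then*
$$F'(r)=-r^{-N-1}\int_{X_r}(U\Box V-V\Box U)\,dV_{g_r}-\oint_Ms^{-n}(\tilde U\partial_r\tilde V-\tilde V\partial_r\tilde U)\,dV_h. \tag{11}$$

*Proof.* By (2), differentiating the integrand gives the first term of (11), plus
$$r^{-n}\int_{X_r}(U\Delta_{g_r}V-V\Delta_{g_r}U)=-r^{-n}\oint_{\partial X_r}(U\,\nu_rV-V\,\nu_rU).$$
The boundary moves inward with unit speed, which contributes $-r^{-n}\oint_{\partial X_r}(U\partial_rV-V\partial_rU)$. Add the two boundary terms, and use $\partial_r\tilde U=((\partial_r+\nu_r)U)\circ\iota$ and $r^{-n}J=s^{-n}$. ∎

**Proof of Theorem A(3).** Apply Lemma 2 to $U=r^au_r$ and $V=r^av_r$, and take residues.

Here $F$ is $r^{1-2k}$ times a smooth function, so $F'$ has residue zero. By (F3), the first term on the right of (11) equals
$$\frac1{c_kr}\int_X(uLv-vLu)+O(1).$$
For the second term, write $\tilde U=s^a\varphi$ and $\tilde V=s^a\zeta$. Since $2a-n=1-2k$, on each geodesic we have
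$$\operatorname{Res}\big(s^{-n}(\tilde U\,d\tilde V-\tilde V\,d\tilde U)\big)=\operatorname{Res}\big(s^{1-2k}(\varphi\,d\zeta-\zeta\,d\varphi)\big)=\sum_{j=0}^{2k-1}(j'-j)\beta_j(u)\beta_{j'}(v).$$
Therefore
$$\int_X(uLv-vLu)=c_k\sum_{j<k}(j'-j)\oint_M\big(\beta_j(u)\beta_{j'}(v)-\beta_j(v)\beta_{j'}(u)\big).$$
For $j<k$ we have $\varepsilon_j\varepsilon_{j'}=(-1)^{j+k}$. Substituting $\beta_j=\varepsilon_jb_jB_j$ and using (8) gives
$$\int_X(uLv-vLu)=-\sum_{j<k}\oint_M(B_ju\,B_{j'}v-B_jv\,B_{j'}u).$$
This says that $\mathcal Q(u,v)=\mathcal Q(v,u)$. ∎

Theorem A(4) is proved in §7.

## 5. The critical dimension: proof of Theorem B

Now $a=\mu=0$ and $n=2k-1$. The extension of $u=1$ is $U=1$, so (6) gives $B_j1=0$ for $j\ge1$. With $Z$ from (F4), define $\tau_j$ and $T_j$ by
$$Z\circ\iota=\log s+\sum_{j=1}^n\tau_js^j+O(s^N),\qquad T_j=\frac{\varepsilon_j}{b_j}\tau_j.$$
They are natural by the argument of §3. By (8) with $j=0$,
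$$T_n=-c_k\,n\tau_n=-c_k\operatorname{Res}\big(s^{-n}\,d(Z\circ\iota)\big). \tag{12}$$

**Part 1.** The function $\hat Z\circ\psi-Z$ is smooth and even, equals $\sigma$ at $r=0$, and is annihilated by $\Box$ modulo $r^N$. It therefore equals the extension $\sigma_r$ modulo $r^N$. Restricting to the geodesics and using (10) gives
$$\sigma+\sum_{j=1}^n(e^{j\sigma}\hat\tau_j-\tau_j)s^j=\sigma+\sum_{j=1}^n\beta_j(\sigma)s^j.$$
Comparing coefficients proves the claim.

**Part 2.** By symmetry,
$$\int_XL\sigma+\oint_MB_n\sigma=\mathcal Q(1,\sigma)=\mathcal Q(\sigma,1)=0.$$
Together with part 1, this proves conformal invariance.

Next apply Lemma 2 with $U=1$ and $V=Z$. Then $r^NF$ is smooth, so $F'$ has residue zero. By (F4) and (12),
$$0=-N[r^N]\operatorname{Vol}_{g_r}(X_r)+c_k^{-1}\int_XQ+c_k^{-1}\oint_MT_n.$$

**Part 3.** Suppose first that $g$ is flat near $p\in M$. There we may take $g_r=g$, so that $Z=\log r$, $Q=0$ and $J=\det(I-rA)$. Since $n$ is odd, (12) gives
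$$T_n=-c_k\operatorname{Res}(r^{-n-1}J\,dr)=c_k\det A. \tag{13}$$

For a compact domain $\Omega\subset X$ with smooth boundary, put
$$D(\Omega)=\int_\Omega Q+\oint_{\partial\Omega}T_n-c_k\operatorname{Vol}(S^n)\chi(\Omega).$$
It is conformally invariant by part 2. Chern's theorem [Ch] expresses $\chi(\Omega)$ as an interior integral plus a boundary integral of universal polynomials in the curvature and $A$. Where the metric is flat, the two integrands are $0$ and $\det A/\operatorname{Vol}(S^n)$. By (13), $D(\Omega)$ is therefore a sum of integrals of local densities that vanish on every open set where the metric is flat.

Suppose that $\Omega$ and $\Omega'$ agree outside a compact subset of a conformally flat chart. Computing with a conformal metric that is flat near this compact set gives
$$D(\Omega)=D(\Omega'). \tag{14}$$

Choose $\rho_0\in C^\infty(X)$ that is positive in the interior and equals $y$ near $M$. Fix a small $\delta>0$. The set $\{\rho_0\ge\delta\}$ is a compact subset of the interior. So there are smooth functions $\zeta_1,\dots,\zeta_\ell\ge0$, each compactly supported in an interior conformally flat chart, with $\rho_0-\sum_i\zeta_i<\delta$ on $X$. Put $\rho_i=\rho_0-\zeta_1-\dots-\zeta_i$.

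By Sard's theorem the $\rho_i$ have a common regular value $t\in(\delta,2\delta)$. By (14),
$$D(\{\rho_0\ge t\})=D(\{\rho_1\ge t\})=\dots=D(\{\rho_\ell\ge t\})=D(\emptyset)=0.$$
Letting $\delta\to0$ gives $D(X)=0$. ∎

## 6. Poincaré–Einstein manifolds

Let $g$ be a smooth compactification of a metric $g_+$ with $\operatorname{Ric}(g_+)=-ng_+$, and let $2k\le N$. By covariance we may use a geodesic compactification. So $g=y^2g_+$ equals $dy^2+h_y$ near $M$, and $y$ is extended to a smooth defining function. By [FG1, Chapter 4],
$$h_y=H(y^2)+y^nK+O(y^{n+1}),\qquad \operatorname{tr}_hK=0.$$
Here $K=0$ for even $n$. The smooth family of metrics $H$, defined for parameter values near $0$, is such that $g_+'=y^{-2}(dy^2+H(y^2))$ is Einstein to infinite order.

Put $\lambda_j=(a+j)(a+j-n)=\gamma_j^2-n^2/4$. Then $\lambda_i=\lambda_j$ only if $i=j$ or $i=j'$, and $j'-j$ is odd. Hence, for $0\le j\le2k-1$ and $f\in C^\infty(M)$, the usual power series recursion produces a function
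$$E_jf=y^jG(x,y^2),\qquad G(x,0)=f(x),\qquad(\Delta_{g'_+}-\lambda_j)(y^aE_jf)=O(y^\infty).$$
Modulo $y^{2k}$, every smooth function is uniquely a sum $\sum_{j=0}^{2k-1}E_jf_j$.

**Proposition 3.** *For $0\le i,j\le2k-1$ we have $B_i(E_jf)=\varepsilon_j\,j!\,\delta_{ij}f$. On the flat half-space this holds for every $k$.*

*Proof.* By covariance under constant rescaling, each monomial of $B_i$ contains exactly $i$ derivatives of $g$ and $u$ in total. So $K$ can enter only when $i=n$, and then, by $O(n)$-invariance, only through $(\operatorname{tr}_hK)u=0$. We may therefore assume $h_y=H(y^2)$.

Consider the metric
$$\mathbf g'=r^{-2}\big(-dr^2+dy^2+H(y^2-r^2)\big).$$
On the wedge $0<r<y$, put $z=\sqrt{y^2-r^2}$ and $\cosh t=y/r$. Then
$$\mathbf g'=-dt^2+\sinh^2t\;g_+',$$
where $g_+'$ is written in the variables $(x,z)$. This is the Lorentzian form of the standard filling of an Einstein metric (compare [FG1, Chapter 7]). The warped product formulas give
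$$\operatorname{Ric}(\mathbf g')-N\mathbf g'=\operatorname{Ric}(g_+')+ng_+'=O(z^\infty),$$
$$\Box_{\mathbf g'}=-\partial_t^2-N\coth t\,\partial_t+\sinh^{-2}t\;\Delta_{g_+'}.$$

A smooth function that is $O(z^\infty)$ on the wedge has zero Taylor series at the corner $y=r=0$. So $\mathbf g'$ satisfies the equations for a filling as a formal series at the corner. By the recursion in (F1), $g_r$ and $dy^2+H(y^2-r^2)$ have the same Taylor series there, modulo $r^{2k}$. On the flat half-space, $\mathbf g'$ is itself a filling for every $k$. Since (7) uses only these Taylor series, we may compute with $\mathbf g'$. For this metric,
$$\Phi_r(x)=(x,y=r),\qquad J=1,\qquad s=r.$$

Let
$$C_j(y,r)=\sum_{m<k}\alpha_mr^{2m}(-\partial_y^2)^my^j.$$
By homogeneity, $r^aC_j=\varphi(t)z^{a+j}$ for some function $\varphi$. On the flat half-space, $(\Box-\mu)(r^aC_j)=0$ exactly, because $\partial_y^{2k}y^j=0$. There $z^{a+j}$ is an eigenfunction of $\Delta_{g'_+}$ with eigenvalue $\lambda_j$. Hence
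$$-\varphi''-N\coth t\,\varphi'+\lambda_j\sinh^{-2}t\,\varphi=\mu\varphi.$$
For general $H$ it follows that
$$U'=\varphi(t)z^{a+j}G(x,z^2)=r^aC_j(y,r)\,G(x,y^2-r^2)$$
satisfies $r^{-a}(\Box_{\mathbf g'}-\mu)U'=O(z^\infty)$.

The function $r^{-a}U'$ is smooth, is even in $r$, and equals $E_jf$ at $r=0$. So its Taylor series at the corner is that of the extension of $E_jf$, modulo $r^{2k}$. Finally, on $y=r=s$, (8) gives $U'=j!\,b_j\,s^{a+j}f$. Compare this with (6). ∎

Proposition 3 determines the $B_i$ completely. For $k=3$, the formulas for $B_i^5$ displayed in the proof of [CL, Theorem 4.2] give the same values on each $E_jf$. Hence $B_i=B_i^5$ on these manifolds.

**Proof of Theorem C(3).** We use the factorization [FG1, Go]
$$L^{g_+}=\prod_{j<k}(\lambda_j-\Delta_{g_+}). \tag{15}$$
If $Lu=0$, then $L^{g_+}(y^au)=0$. The numbers $\lambda_0,\dots,\lambda_{k-1}$ are distinct, and $\Delta_{g_+}$ preserves $y^aC^\infty(X)$. Therefore $u=\sum_{j<k}w_j$, where each $w_j$ is smooth and $\Delta_{g_+}(y^aw_j)=\lambda_jy^aw_j$.

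Since $\operatorname{tr}_hK=0$, the operator $\Delta_{g_+}-\Delta_{g_+'}$ maps $y^aC^\infty$ into $y^{a+N}C^\infty$ near $M$. Expanding $w_j$ in the $E_i$ therefore gives
$$w_j=E_jf_j+E_{j'}\tilde f_j+O(y^{2k})$$
for some $f_j,\tilde f_j\in C^\infty(M)$.

By the spectral assumption, $y^aw_j$ is the unique Poisson solution of [GZ] with leading term $y^{n/2-\gamma_j}f_j$. Its coefficient of $y^{n/2+\gamma_j}$ is $\tilde f_j$. Thus $\tilde f_j=S(\frac n2+\gamma_j)f_j$, where $S$ is the scattering operator. By definition $P_{2\gamma}=d_\gamma S(\frac n2+\gamma)$, where
$$d_{\gamma_j}=2^{2\gamma_j}\frac{\Gamma(\gamma_j)}{\Gamma(-\gamma_j)}=(-1)^{k-j}(2k-2j-1)!!\,(2k-2j-3)!!.$$
Proposition 3 gives $B_ju=(-1)^jj!\,f_j$ and $B_{j'}u=(-1)^k(j')!\,\tilde f_j$. Hence $B_{j'}u=\kappa_jP_{2\gamma_j}B_ju$. ∎

## 7. Dirichlet-to-Neumann operators and coercivity

Return to arbitrary $(X,g)$ and admissible $k$.

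**Continuity of $\mathcal Q$.** Integrating by parts $k$ times in $X$, and then along $M$, gives
$$\mathcal Q(u,v)=\mathfrak a(u,v)+\sum_{i<k,\ i+j\le2k-1}\oint_M\partial_y^iu\;R_{ij}\partial_y^jv.$$
Here $\mathfrak a$ is bounded on $H^k\times H^k$, and $R_{ij}$ is a differential operator on $M$ of order at most $2k-1-i-j$.

Fix a smooth $u$. By (1), the map $v\mapsto\mathcal Q(v,u)$ is $H^k$-continuous. By symmetry, the boundary sum above is then $H^k$-continuous in $v$. It vanishes for $v$ supported in the interior, and hence for all smooth $v\in H_0^k$. The traces $\partial_y^iu$, and the traces $\partial_y^jv$ with $j\ge k$, can be prescribed freely. So $R_{ij}=0$ for $j\ge k$.

The remaining terms are bounded on $H^k\times H^k$. Indeed, the trace $\partial_y^j:H^k(X)\to H^{\gamma_j}(M)$ is bounded for $j<k$, and $R_{ij}$ has order at most $\gamma_i+\gamma_j$.

**The symbol.** By Theorem A(1), prescribing $(B_ju)_{j<k}$ is equivalent to prescribing ordinary Dirichlet data. Let $\lambda\in\mathbb R$ be such that $L+\lambda$ has trivial Dirichlet kernel. Its Dirichlet problem is then uniquely solvable. Define $u_f$ and $\Lambda^\lambda$ as in Theorem C, with $L+\lambda$ in place of $L$.

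We use the standard theory of elliptic boundary problems [Gr, Chapters 10–11]. It shows that $\Lambda^\lambda_{ij}$ is a classical pseudodifferential operator of order at most $i'-j=\gamma_i+\gamma_j$. Its symbol of that order is computed from the principal parts of the operators, acting on decaying solutions of the half-space problem. By (9), these principal parts are our operators for the flat half-space.

On the half-space fix $\xi\neq0$ and put $e_\xi=e^{ix\cdot\xi}$. Let $K_\gamma$ be the modified Bessel function. Then $y^{n/2}K_{\gamma_j}(|\xi|y)e_\xi$ is an eigenfunction of the hyperbolic Laplacian with eigenvalue $\lambda_j$. By (15), which holds for every $k$ in this case, the functions
$$y^{k-1/2}K_{\gamma_j}(|\xi|y)\,e_\xi,\qquad 0\le j<k,$$
are decaying solutions of $\Delta^ku=0$. By the series for $K_\gamma$, the $j$th is a nonzero multiple of
$$E_je_\xi+d_{\gamma_j}^{-1}|\xi|^{2\gamma_j}E_{j'}e_\xi$$
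to infinite order at $y=0$. So they form a basis of the decaying solutions with frequency $\xi$. Proposition 3 now shows that the symbol is $\delta_{ij}\kappa_j|\xi|^{2\gamma_j}$.

**Proof of Theorem C(1) and C(2).** Put $\mathcal Q_\lambda(u,v)=\mathcal Q(u,v)+\lambda\int_Xuv$. By (1),
$$\mathcal Q_\lambda(u_f,u_{\tilde f})=\oint_Mf\cdot\Lambda^\lambda\tilde f,$$
so $\Lambda^\lambda$ is formally self-adjoint. Covariance of $\Lambda=\Lambda^0$ follows from that of $L$ and the $B_j$. With the symbol computation, this proves C(1).

Given $u\in C^\infty(X)$, let $f=(B_ju)_{j<k}$ and $w=u-u_f\in H^k_0$. By (1), $\mathcal Q_\lambda(w,u_f)=0$. Symmetry then gives
$$\mathcal Q_\lambda(u,u)=\int_Xw(L+\lambda)w+\oint_Mf\cdot\Lambda^\lambda f. \tag{16}$$
Taking $\lambda=0$ proves C(2). ∎

**Proof of Theorem A(4).** Continuity was proved above. Choose $\lambda$ so large that $L+\lambda$ is coercive on $H_0^k$. Then $\|u_f\|_{H^k}^2\le C\sum_j\|f_j\|_{H^{\gamma_j}}^2$. The symbol of $\Lambda^\lambda$ is diagonal and positive, so
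$$\oint_Mf\cdot\Lambda^\lambda f\ge c\sum_j\|f_j\|^2_{H^{\gamma_j}}-C\sum_j\|f_j\|^2_{H^{\gamma_j-1/2}}.$$
By the trace theorem, the last sum is at most $C\|u\|^2_{H^{k-1/4}}$. Thus (16) gives
$$\mathcal Q_\lambda(u,u)\ge c\|u\|_{H^k}^2-C\|u\|_{H^{k-1/4}}^2.$$
Interpolating between $L^2$ and $H^k$ proves the estimate for smooth $u$. Density gives it on all of $H^k(X)$. ∎
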